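# Global saturated solutions to a degenerate Cahn–Hilliard–Keller–Segel–Darcy model of tumor growth with angiogenesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agosti and Signori proposed a free energy and drag laws for a mixture of tumor cells, new vessels and liquid, and analyzed a simplified system with nondegenerate mobilities and no flow. We study the degenerate system that Onsager's principle associates with their energy and drag laws, including Darcy flow and with growth limited by the available liquid. In two and three dimensions we construct global weak solutions whose three volume fractions are nonnegative and add up to one. The drag may blow up to any polynomial order, at least one, as the liquid disappears. Kozeny–Carman laws and the single-well potential are covered, and no smallness is imposed on the data, on chemotaxis or on proliferation. The proof rests on an entropy that is homogeneous of degree one in the tumor and liquid fractions. We also show that the decoupled degenerate model, which was expected to preserve saturation, does not.

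## 1. Introduction

Fix a smooth, bounded, connected domain $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, and a time $T>0$. Let $\varphi$, $a$, $\ell$ be the volume fractions of tumor cells, tumor-induced vessels and liquid, and let $n$, $c$ be the concentrations of a nutrient and of an angiogenetic factor. The mixture moves with velocity $\mathbf v$, and the phases move relative to it with velocities $\mathbf u_\varphi,\mathbf u_a,\mathbf u_\ell$. In $Q:=\Omega\times(0,T)$ we consider

$$\partial_t\varphi+\operatorname{div}(\varphi\mathbf v+\varphi\mathbf u_\varphi)=S_\varphi,\qquad \partial_ta+\operatorname{div}(a\mathbf v+a\mathbf u_a)=S_a,\tag{1.1}$$

$$\varphi+a+\ell=1,\qquad \varphi\mathbf u_\varphi+a\mathbf u_a+\ell\mathbf u_\ell=0,\tag{1.2}$$

$$\mathbf d_1-\mathbf d_3=-\varphi(1-\varphi)\nabla\mu+\varphi a\nabla\mu_a,\tag{1.3}$$

$$a\mathbf d_1+(1-\varphi)\mathbf d_2+\ell\mathbf d_3=-\ell a\nabla\mu_a,\tag{1.4}$$

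$$\partial_tn+\operatorname{div}(n\mathbf v)+\mu_n=S_n,\qquad \partial_tc+\operatorname{div}(c\mathbf v)+\mu_c=S_c,\tag{1.5}$$

$$\mathbf v=-k\,(\nabla p+\Delta\varphi\nabla\varphi+\Delta n\nabla n+\Delta c\nabla c),\qquad \operatorname{div}\mathbf v=0.\tag{1.6}$$

Here $k\ge0$, the chemical potentials are

$$\mu=-\Delta\varphi+F'(\varphi)-\chi_\varphi n,\quad \mu_a=\log a-\chi_ac,\quad \mu_n=-\Delta n-\chi_\varphi\varphi,\quad \mu_c=-\Delta c-\chi_aa,$$

and the drag forces between the phases are

$$\mathbf d_1=K(\mathbf u_\varphi-\mathbf u_\ell),\quad \mathbf d_2=k_2a(\mathbf u_a-\mathbf u_\ell),\quad \mathbf d_3=k_3a(\mathbf u_a-\mathbf u_\varphi),\qquad K=\frac{\mathcal K(\ell/\varphi)}{\xi(n)},\tag{1.7}$$

with $k_i=k_i(a,c)$. Writing $\boldsymbol\nu$ for the outer normal and $U=(\varphi,a,\ell,n,c)$, we prescribe

$$\partial_{\boldsymbol\nu}\varphi=\partial_{\boldsymbol\nu}n=\partial_{\boldsymbol\nu}c=\mathbf v\cdot\boldsymbol\nu=\varphi\mathbf u_\varphi\cdot\boldsymbol\nu=a\mathbf u_a\cdot\boldsymbol\nu=0\ \text{ on }\partial\Omega,\qquad U(0)=U^0.\tag{1.8}$$

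We first explain how this system follows from the constitutive choices in [3]. Section 2 states the results. Section 3 constructs global solutions with $\varphi,a,\ell\ge0$, and Section 4 shows that this property fails for the decoupled model.

### 1.1. Modeling Background and Biological Choices

Building on the glioblastoma model of [2], Agosti and Signori [3] postulate the free energy

$$E=\int_\Omega\Big(\tfrac12|\nabla\varphi|^2+F(\varphi)+a(\log a-1)+\tfrac12|\nabla n|^2+\tfrac12|\nabla c|^2-\chi_\varphi n\varphi-\chi_aac\Big)$$

and the drag dissipation

$$\mathcal D=K|\mathbf u_\varphi-\mathbf u_\ell|^2+k_2a|\mathbf u_a-\mathbf u_\ell|^2+k_3a|\mathbf u_a-\mathbf u_\varphi|^2 .$$

Their permeability law gives $\mathcal K(r)=r^{-2\lambda}$, and they single out $\lambda=1$ as the Kozeny–Carman case. Equations (1.5) and (1.6) are theirs, with gradients absorbed into $p$.

Onsager's principle selects the velocities that minimize $\frac12\mathcal D+\varphi\mathbf u_\varphi\cdot\nabla\mu+a\mathbf u_a\cdot\nabla\mu_a$ under the constraint (1.2). The constraint is solved by

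$$\mathbf u_\varphi=(1-\varphi)\mathbf y,\qquad \mathbf u_a=-\varphi\mathbf y+\ell\mathbf z,\qquad \mathbf u_\ell=-\varphi\mathbf y-a\mathbf z,\tag{1.9}$$

and varying $\mathbf y$ and $\mathbf z$ gives (1.3) and (1.4).

In [3] the velocity $\mathbf u_\varphi-\mathbf u_\ell$ is instead taken parallel to $\nabla\mu$, and the other two relative velocities parallel to $\nabla\mu_a$. The first is the difference of the other two, so this is an approximation. It leads to the decoupled fluxes

$$\mathbf J_\varphi=-b\nabla\mu,\qquad \mathbf J_a=-a\,\mathsf n(a,c)\nabla\mu_a,\qquad b=\frac{\xi(n)\,\varphi^{2-2\lambda}(1-\varphi)^2\,\ell^{2\lambda}}{(1+a)^2}.\tag{1.10}$$

The two closures coincide when $a=0$. According to [3, Remark 1.2], the factor $\ell^{2\lambda}$ should enforce $\varphi+a\le1$. The analysis in [3], however, assumes $k=0$ and a tumor mobility bounded away from zero, and it does not give this inequality.

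For the sources we have in mind

$$S_\varphi=\varphi\ell\,(n-\delta_n)_+-m\varphi,\qquad S_a=\big((c-\delta_a)_+(1-\varphi)+\zeta_0\big)(\kappa_0a\ell-\kappa_\infty a^2),$$

$$S_n=(1-n)(1-\varphi+a)-\varphi n,\qquad S_c=\varphi(\delta_n-n)_+(1-c)-ac.\tag{1.11}$$

These are the laws of [3], except that the two growth terms carry a factor $\ell$. New cells are made of liquid, and without such a factor even spatially constant solutions can reach $\ell<0$.

**Remark 1.1.** The works [3, 7, 16] treat Cahn–Hilliard–Keller–Segel systems with a nondegenerate tumor mobility. For a single degenerate equation, existence goes back to [4, 10], and the single-well tumor model with mobility $\varphi(1-\varphi)^2$ is treated in [1, 6]. For degenerate systems, the closest results known to us are [5, 9, 11, 15]. In [5, 9, 11] the mobility has a prescribed algebraic form. Huo, Jüngel and Tzavaras [15] allow general bounded friction coefficients, but every component has both a gradient energy and a Boltzmann entropy.

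In (1.1)–(1.8) the liquid has neither, the vessels have no gradient energy, and $K$ is unbounded. Moreover, for $a=0$ the mobility vanishes at $\varphi=1$ to order $2+2\lambda$. Bernis-type inequalities [13] recover second derivatives from the dissipation only for orders below three, so they do not apply when $\lambda\ge1/2$.

**Remark 1.2.** The main observation is that a function of $(\varphi,\ell)$ that is homogeneous of degree one feels only the relative velocity $\mathbf u_\varphi-\mathbf u_\ell$. For $\lambda=1$, $\xi=1$ and no sources,

$$\frac{d}{dt}\int_\Omega\frac{\varphi^2}{2\ell}=\int_\Omega\mathbf d_1\cdot\Big(\big(1+\tfrac{\ell}{\varphi}\big)\nabla\varphi+\nabla a\Big).$$

Through (1.3) and (1.4), the right-hand side yields weighted bounds for $D^2\varphi$ and $\nabla a$. One term, $\mathbf d_2\cdot\nabla a$, cannot be absorbed. Up to controlled errors, it is the time derivative of a bounded functional.

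The use of an entropy dual to the mobility comes from [4], and its combination with the energy follows [15]. The integration by parts in Lemma 2.1 comes from [8], and our approximation adapts the scheme of [12] for compressible fluids.

## 2. Notation, Assumptions and Main Results

We write $Q_t=\Omega\times(0,t)$, $H=L^2(\Omega)$ with norm $\|\cdot\|$, $V=H^1(\Omega)$, and $W=\{f\in H^2(\Omega):\partial_{\boldsymbol\nu}f=0\}$. The space $\mathbf V_{\rm tan}$ consists of the fields in $V^d$ that are tangent to $\partial\Omega$. The space $\mathcal V$ consists of the solenoidal fields in $C_c^\infty(\Omega)^d$, and $\mathbf H_{\rm div}$ is its closure in $H^d$. We set

$$\mathcal T=\{(\varphi,a,\ell)\in[0,1]^3:\varphi+a+\ell=1\},\qquad g_0(r)=r(1-r),\qquad \Theta(r)=\int_0^rg_0 .$$

The letter $C$ denotes constants that depend only on the data and on $T$. Further dependences are shown by subscripts.

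For $f\in C^2([0,1])$ and a smooth tangent field $\boldsymbol\zeta$, put

$$\mathcal B_f(\varphi,\boldsymbol\zeta)=-\int_\Omega\Big(f\,\nabla\varphi\cdot\nabla\operatorname{div}\boldsymbol\zeta+f'\big(\nabla\varphi\otimes\nabla\varphi+\tfrac12|\nabla\varphi|^2\,\mathrm{Id}\big):\nabla\boldsymbol\zeta+\tfrac12f''|\nabla\varphi|^2\nabla\varphi\cdot\boldsymbol\zeta\Big),$$

where $f,f',f''$ are evaluated at $\varphi$. Since $\Delta\varphi\nabla\varphi=\operatorname{div}(\nabla\varphi\otimes\nabla\varphi-\frac12|\nabla\varphi|^2\mathrm{Id})$, integration by parts gives

$$\mathcal B_f(\varphi,\boldsymbol\zeta)=\int_\Omega\Delta\varphi\,\operatorname{div}(f(\varphi)\boldsymbol\zeta)\qquad\text{for }\varphi\in W,\ 0\le\varphi\le1.\tag{2.1}$$

Fix a concave $g\in C^\infty([0,1])$ with $g(0)=0$, $g''<0$ on $[0,\frac12]$, and $g(r)=1-r$ on $[\frac34,1]$. Then $\gamma:=g/g_0$ is smooth and positive on $[0,1]$, and $\gamma(r)=1/r$ on $[\frac34,1]$.

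**Lemma 2.1.** *Let $0<m_0\le M$. There are $c_0,C>0$ such that, for all $\varphi\in W$ with $0\le\varphi\le1$ and all $\varrho\in W^{1,4}(\Omega)$ with $m_0\le\varrho\le M$,*

$$\int_\Omega\Delta\varphi\,\operatorname{div}\big(\varrho\,g(\varphi)\nabla\varphi\big)\ge c_0\int_\Omega\big(g(\varphi)|D^2\varphi|^2+|\nabla\varphi|^4\big)-C\Big(1+\int_\Omega|\nabla\varrho|^4\Big).$$

*Proof.* Regularizing by the Neumann heat semigroup, we may assume that $\varphi$ is smooth. Let $\mathbf G=g'|\nabla\varphi|^2\nabla\varphi+2g(\Delta\varphi\nabla\varphi-D^2\varphi\nabla\varphi)$. Differentiation gives

$$3\Delta\varphi\,\operatorname{div}(g\nabla\varphi)=g|\Delta\varphi|^2+2g|D^2\varphi|^2-g''|\nabla\varphi|^4+\operatorname{div}\mathbf G .$$

The Neumann condition implies $|\mathbf G\cdot\boldsymbol\nu|\le Cg|\nabla\varphi|^2$ on $\partial\Omega$. We multiply by $\varrho$, integrate, and use the trace embedding $W^{1,1}(\Omega)\to L^1(\partial\Omega)$. The left-hand side of the claim is then at least

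$$\frac{m_0}3\int_\Omega\big(2g|D^2\varphi|^2-g''|\nabla\varphi|^4\big)-C\int_\Omega(1+|\nabla\varrho|)\big(|\nabla\varphi|^2+|\nabla\varphi|^3+g|D^2\varphi||\nabla\varphi|\big).$$

Next, let $\Lambda(r)=\min\{r,1-r\}\le Cg(r)$. Integrating $\operatorname{div}(\Lambda(\varphi)|\nabla\varphi|^2\nabla\varphi)$ yields

$$\int_\Omega|\nabla\varphi|^4\le2\int_{\{\varphi\le1/2\}}|\nabla\varphi|^4+C\int_\Omega g|D^2\varphi||\nabla\varphi|^2 .$$

Hence $\int_\Omega|\nabla\varphi|^4\le C\int_\Omega(g|D^2\varphi|^2-g''|\nabla\varphi|^4)$, and Young's inequality concludes the proof. ∎

Our assumptions involve a number $R>0$ and the state space $\mathcal U=\mathcal T\times[0,R]^2$.

**A1.** $F\in C^3(0,1)$ and $-C\le F''(r)\le C\,r^{-1}(1-r)^{-2}$. At $0$ and $1$, $F$ is defined by its limits, and $F(1)=+\infty$ is allowed.

**A2.** The functions $\xi,k_2,k_3$ are positive and of class $C^3$ on $\mathcal U$. The function $\mathcal K$ is locally Lipschitz on $(0,\infty)$, and there are $\sigma\ge1$ and $\tau\in[1,2]$ such that

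$$C^{-1}\le r^{\sigma}(1+r)^{\tau-\sigma}\,\mathcal K(r)\le C,\qquad r>0.$$

We set $K=0$ where $\varphi=0$.

**A3.** $S_\varphi=\varphi\ell P-m\varphi$ and $S_a=a\ell P_a-aD_a$, where $m\ge0$, the functions $P,P_a,D_a$ are Lipschitz on $\mathcal U$, and $D_a\ge0$.

**A4.** $\chi_\varphi,\chi_a\ge0$, and $S_n,S_c$ are Lipschitz on $\mathcal U$. The function $\chi_\varphi\varphi+S_n$ is nonnegative at $n=0$ and nonpositive at $n=R$. The same holds for $\chi_aa+S_c$ at $c=0$ and $c=R$.

The Lennard–Jones, Flory–Huggins and double obstacle potentials of [3] satisfy A1. Assumption A2 holds for $\mathcal K(r)=r^{-2\lambda}$ with $\frac12\le\lambda\le1$. It also holds for $\mathcal K(r)=1/(r(1+r))$, which corresponds to the classical permeability $\ell^3/\varphi^2$. The sources (1.11) satisfy A3 and A4 with $R=\max\{1,\chi_\varphi,\chi_a\}$.

The initial entropy is measured by the convex, lower semicontinuous function

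$$\mathcal H(\varphi,\ell)=\int_0^1(\varphi-\ell/r)_+\,r^{-\sigma}\,dr\in[0,+\infty].$$

It vanishes for $\ell\ge\varphi$. As $\ell/\varphi\to0$, it behaves like $\varphi^\sigma\ell^{1-\sigma}$ if $\sigma>1$ and like $\varphi\log(\varphi/\ell)$ if $\sigma=1$.

**Theorem 2.2** (Global saturated solutions, $d\in\{2,3\}$). *Assume A1–A4 and $k\ge0$. Let $U^0:\Omega\to\mathcal U$ be measurable, with*

$$\varphi^0,n^0,c^0\in V,\qquad F(\varphi^0),\ \mathcal H(\varphi^0,\ell^0)\in L^1(\Omega).$$

*Then there exist $U\in H^1(0,T;V^*)^5$ with $U(0)=U^0$, a velocity $\mathbf v\in L^2(0,T;\mathbf H_{\rm div})$, fluxes $\mathbf J_\varphi,\mathbf J_a\in L^2(Q)^d$, and measurable fields $\mathbf u_\varphi,\mathbf u_a,\mathbf u_\ell,\mathbf d_1$ with the following properties.*

*(i) Saturation. We have $U\in\mathcal U$ a.e. in $Q$ and $\mathcal H(\varphi,\ell)\in L^\infty(0,T;L^1(\Omega))$. In particular, $\ell>0$ a.e. in $\{\varphi>0\}$, and $\varphi<1$ a.e. in $Q$.*

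*(ii) Regularity. We have $\mathcal D\in L^1(Q)$, $\mathbf d_1\in L^2(\{\varphi\le r\})^d$ for every $r<1$, and*

$$\varphi,n,c\in L^\infty(0,T;V),\quad \nabla\varphi\in L^4(Q)^d,\quad \Theta(\varphi),n,c\in L^2(0,T;W),\quad \ell^2\in L^2(0,T;V).$$

*(iii) Balance laws. For a.e. $t$, all $f\in V$ and all $\boldsymbol\zeta\in\mathcal V$,*

$$\langle\partial_t\rho,f\rangle=\int_\Omega\big((\rho\mathbf v+\mathbf J_\rho)\cdot\nabla f+S_\rho f\big),\qquad\rho\in\{\varphi,a\},\tag{2.2}$$

$$\langle\partial_t\rho,f\rangle=\int_\Omega\big(\rho\mathbf v\cdot\nabla f+(S_\rho-\mu_\rho)f\big),\qquad\rho\in\{n,c\},\tag{2.3}$$

$$\int_\Omega\mathbf v\cdot\boldsymbol\zeta=k\int_\Omega(\nabla\varphi\otimes\nabla\varphi+\nabla n\otimes\nabla n+\nabla c\otimes\nabla c):\nabla\boldsymbol\zeta.\tag{2.4}$$

*(iv) Constitutive laws. The relations (1.2) and $\mathbf J_a=a\mathbf u_a$ hold a.e. in $Q$. The relation $\mathbf J_\varphi=\varphi\mathbf u_\varphi$ holds a.e. in $Q$ if $\tau<2$, and a.e. in $\{\ell<1\}$ if $\tau=2$. Moreover, $\mathbf d_1=K(\mathbf u_\varphi-\mathbf u_\ell)$ a.e. in $\{a<1\}$. With $\mathbf d_2,\mathbf d_3$ given by (1.7), the force balances hold in the form*

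$$a\mathbf d_1+(1-\varphi)\mathbf d_2+\ell\mathbf d_3=\tfrac12\nabla\ell^2+\ell\nabla\varphi+\chi_aa\ell\nabla c\quad\text{a.e. in }Q,\tag{2.5}$$

$$\begin{aligned}\int_Q\eta(\varphi)\big(\mathbf d_1-\mathbf d_3+g_0(\varphi)(F''(\varphi)\nabla\varphi-\chi_\varphi\nabla n)+\chi_a\varphi a\nabla c\big)\cdot\boldsymbol\zeta&\\ +\int_0^T\mathcal B_{\eta g_0}(\varphi,\boldsymbol\zeta)+\int_Qa\operatorname{div}(\eta(\varphi)\varphi\boldsymbol\zeta)&=0,\end{aligned}\tag{2.6}$$

*for all $\boldsymbol\zeta\in C_c^\infty(Q)^d$ and all $\eta\in C^2([0,1])$ vanishing near $1$.*

*(v) Energy inequality. For a.e. $t$,*

$$E(t)+\int_{Q_t}\Big(\mathcal D+\frac{|\mathbf v|^2}k+\mu_n^2+\mu_c^2\Big)\le E(0)+\int_{Q_t}\mathcal P,$$

*where the power of the sources is*

$$\mathcal P=-P\varphi\ell\Delta\varphi-m|\nabla\varphi|^2+S_\varphi(F'(\varphi)-\chi_\varphi n)+S_a\mu_a+S_n\mu_n+S_c\mu_c .$$

Here $\varphi\ell\Delta\varphi$ means $\frac{\ell}{1-\varphi}\big(\Delta\Theta(\varphi)-g_0'(\varphi)|\nabla\varphi|^2\big)$. The products $g_0F''\nabla\varphi$ and $S_\varphi F'$ are zero where $\varphi=0$, and $S_a\mu_a$ is zero where $a=0$. The term $|\mathbf v|^2/k$ is omitted if $k=0$.

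**Remark 2.3.** The initial tumor and vessels may have compact support, and $a^0$ need not be differentiable. For singular potentials, [3] requires $\chi_\varphi,\chi_a<1$ and a compatibility condition that keeps the proliferation rate below $m$. Neither is needed here.

**Remark 2.4.** The two exceptional sets in (iv) correspond to vertices of $\mathcal T$ at which the constitutive laws are undefined. At $a=1$ the ratio $\ell/\varphi$ has no meaning, and all relative fluxes vanish there. If $\tau=2$, the tumor mobility is comparable to $\varphi^2/(\varphi^2+a)$ near $\ell=1$ and has no limit at that vertex. In that case we do not characterize $\mathbf J_\varphi$ on $\{\ell=1\}$ beyond (2.2).

We do not claim uniqueness. The pure power laws with $\lambda<\frac12$ are not covered, nor are those with $\lambda>1$, for which $b$ is unbounded.

Our second result concerns the fluxes (1.10) with $0<\lambda\le1$, $\mathsf n=1$, $\mathbf v=0$ and $S_\varphi=S_a=0$. A *saturated energy solution* of this decoupled model is a function $U:Q\to\mathcal U$, weakly continuous in time, with $U(0)=U^0$, such that:

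- $\varphi,n,c\in L^\infty(0,T;V)$, $n,c\in L^2(0,T;W)$, and (2.3) holds;
- the equations $\partial_t\varphi+\operatorname{div}(\sqrt b\,\mathbf j)=0$ and $\partial_ta-\Delta a+\chi_a\operatorname{div}(a\nabla c)=0$ hold weakly against smooth functions in $W$, for some $\mathbf j\in L^2(Q)^d$;
- $E(t)+\int_{Q_t}(|\mathbf j|^2+\mu_n^2+\mu_c^2)\le E(0)+\int_{Q_t}(S_n\mu_n+S_c\mu_c)$ for a.e. $t$.

The field $\mathbf j$ stands for $-\sqrt b\,\nabla\mu$, but we do not need to identify it.

**Theorem 2.5** (Loss of saturation). *Assume A1 and A4, and let $\xi$ be as in A2. For every $T>0$ there are smooth data, with $\varphi^0,a^0,\ell^0>0$ on $\overline\Omega$, for which the decoupled model has no saturated energy solution on $(0,T)$.*

These data satisfy the hypotheses of Theorem 2.2.

## 3. Existence of Weak Solutions

We add artificial diffusion to the mass balances and truncate the drag. We then derive estimates that do not depend on the regularization, and finally remove it.

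### 3.1. Approximation

For $\delta\in(0,\frac14)$, set

$$e=\frac\ell\varphi,\qquad \mathcal K_\delta(r)=\mathcal K(r+\delta),\qquad K_\delta=\frac{\mathcal K_\delta(e)}{\xi(n)}+\delta,\qquad F_\delta(r)=F(\delta+(1-2\delta)r).$$

Assumption A1 gives $|F'(r)|\le C(|\log r|+(1-r)^{-1})$. Since $\delta+(1-2\delta)r$ lies between $r$ and $\frac12$, we have on $[0,1]$

$$F_\delta\ge-C,\quad F_\delta''\ge-C,\quad rF_\delta'\ge-C,\quad g_0|F_\delta'|+(1-r)g_0|F_\delta''|\le C.\tag{3.1}$$

Let $E_\delta$ and $\mathcal P_\delta$ denote $E$ and $\mathcal P$ with $F_\delta$ in place of $F$. By (3.1) and $\varphi\ell\le g_0(\varphi)$,

$$\mathcal P_\delta\le\tfrac12(\mu_n^2+\mu_c^2)+Cg(\varphi)|\Delta\varphi|+C.\tag{3.2}$$

Let $G_\delta$ be the Neumann heat semigroup at time $\delta$. As initial data we take $\delta+(1-3\delta)G_\delta\rho^0$ for $\rho\in\{\varphi,a,\ell\}$, and $G_\delta n^0$, $G_\delta c^0$. Jensen's inequality, applied to $\mathcal H$ and to the convex function $F(r)+Cr^2$, gives

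$$\limsup_{\delta\to0}E_\delta(0)\le E(0),\qquad E_\delta(0)+\int_\Omega\mathcal H(\varphi(0),\ell(0))\le C.\tag{3.3}$$

It is convenient to use the unknowns $\mathbf w=\mathbf u_\varphi-\mathbf u_\ell$ and $\mathbf q=\sqrt a(\mathbf u_a-\mathbf u_\ell)$. In terms of these,

$$\begin{gathered}\mathbf u_\ell=-\varphi\mathbf w-\sqrt a\,\mathbf q,\qquad \mathbf u_\varphi=\mathbf u_\ell+\mathbf w,\\ \mathbf J_\varphi=\varphi\mathbf u_\varphi,\qquad \mathbf J_\ell=\ell\mathbf u_\ell,\qquad \mathbf J_a=(1-a)\sqrt a\,\mathbf q-a\varphi\mathbf w=-\mathbf J_\varphi-\mathbf J_\ell,\\ \mathbf d_1=K_\delta\mathbf w,\qquad \mathbf d_2=k_2\sqrt a\,\mathbf q,\qquad \mathbf d_3=k_3\sqrt a(\mathbf q-\sqrt a\,\mathbf w),\\ \mathcal D_\delta=K_\delta|\mathbf w|^2+k_2|\mathbf q|^2+k_3|\mathbf q-\sqrt a\,\mathbf w|^2 .\end{gathered}\tag{3.4}$$

We put $S_\ell=-S_\varphi-S_a$. By A3, $S_\rho\ge-C\rho$ for $\rho\in\{\varphi,a,\ell\}$. The quotient $|\nabla a|^2/a$ always means $4|\nabla\sqrt a|^2$.

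**Lemma 3.1.** *For each $\delta$ there exist $U\in H^1(0,T;V^*)^5$, with values in $\mathcal U$ and the above initial data, together with $\mathbf v\in L^2(0,T;\mathbf H_{\rm div})$ and $\mathbf w,\mathbf q\in L^2(Q)^d$, such that*

$$\varphi,n,c\in L^\infty(0,T;V)\cap L^2(0,T;W),\qquad \sqrt a,\ \log\varphi,\ \log\ell\in L^2(0,T;V).$$

*With the notation (3.4), equations (2.3)–(2.5) hold, and (2.2) holds for $\rho\in\{\varphi,a,\ell\}$ with $\mathbf J_\rho-\delta\nabla\rho$ in place of $\mathbf J_\rho$. For a.e. $t$ and all $\boldsymbol\zeta\in\mathbf V_{\rm tan}$,*

$$\int_\Omega(\mathbf d_1-\mathbf d_3+\mathbf f)\cdot\boldsymbol\zeta+\int_\Omega\Delta\varphi\,\operatorname{div}(g_0(\varphi)\boldsymbol\zeta)=0,\tag{3.5}$$

*where $\mathbf f=g_0(\varphi)(F_\delta''(\varphi)\nabla\varphi-\chi_\varphi\nabla n)-\varphi(\nabla a-\chi_aa\nabla c)$. Finally, for a.e. $t$,*

$$\begin{aligned}&E_\delta(t)+\int_{Q_t}\Big(\mathcal D_\delta+\frac{|\mathbf v|^2}k+\mu_n^2+\mu_c^2+\delta|\Delta\varphi|^2+\frac\delta2\frac{|\nabla a|^2}a\Big)\\ &\qquad\le E_\delta(0)+\int_{Q_t}\mathcal P_\delta+C\delta\int_{Q_t}\big(|\nabla\varphi|^2+|\nabla n|^2+|\nabla c|^2\big).\end{aligned}\tag{3.6}$$

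*Proof.* **Discretization.** Only the velocities are discretized. Take increasing finite-dimensional spaces $\mathbb X_N$ of smooth tangent fields, with union dense in $\mathbf V_{\rm tan}$. Take also increasing finite-dimensional spaces $\mathbb V_N\subset\mathcal V$, with union dense in $\mathcal V$ for the $C^1$ norm. Extend the constitutive functions by projecting $n$ and $c$ onto $[0,R]$.

Let $X$ be the domain of $(I-\Delta)^{9/10}$ with Neumann conditions, so that $X\subset W^{1,4}(\Omega)\subset C(\overline\Omega)$. Let $\mathcal O\subset X^4$ be the open set of those $(\varphi,a,n,c)$ for which $\varphi$, $a$ and $\ell=1-\varphi-a$ are positive on $\overline\Omega$. Given a state in $\mathcal O$, define $\mathbf v\in\mathbb V_N$ by (2.4) with $\boldsymbol\zeta\in\mathbb V_N$. Define the phase velocities by (1.9), where $(\mathbf y,\mathbf z)\in\mathbb X_N^2$ minimizes the strictly convex quadratic functional

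$$\frac12\int_\Omega\Big(\mathcal D_\delta+\frac{|\mathbf y|^2+|\mathbf z|^2}N\Big)+\mathcal B_{g_0}(\varphi,\mathbf y)+\int_\Omega\big(\mathbf f\cdot\mathbf y+\ell(\nabla a-\chi_aa\nabla c)\cdot\mathbf z\big).$$

By (2.1), its Euler–Lagrange equations are (3.5) and (2.5) tested on $\mathbb X_N$, with the extra terms $\mathbf y/N$ and $\mathbf z/N$.

With these velocities, the equations for $\varphi,a,n,c$ form a semilinear heat system with Neumann conditions. Its nonlinearity $\mathcal N:\mathcal O\to H^4$ is locally Lipschitz. By [14, Theorems 3.3.3 and 3.5.2], such a system has a maximal solution in $C([0,t_*);\mathcal O)\cap C^1((0,t_*);X^4)$, with values in $W^4$ for $t>0$. The solution can be continued as long as it stays in a compact subset of $\mathcal O$. Testing by $n_-$, $(n-R)_+$, $c_-$ and $(c-R)_+$, and using A4, we get $n,c\in[0,R]$.

**Energy.** Test the four equations by $\mu,\mu_a,\mu_n,\mu_c$, with $F_\delta$ in place of $F$. The transport terms contribute $-\|\mathbf v\|^2/k$ to $E_\delta'$. By the Euler–Lagrange equations, the fluxes contribute $-\int_\Omega(\mathcal D_\delta+(|\mathbf y|^2+|\mathbf z|^2)/N)$. The artificial diffusion contributes

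$$-\delta\int_\Omega\Big(|\Delta\varphi|^2+F_\delta''|\nabla\varphi|^2-\chi_\varphi\nabla n\cdot\nabla\varphi+\frac{|\nabla a|^2}a-\chi_a\nabla c\cdot\nabla a\Big).$$

This proves (3.6), with $(|\mathbf y|^2+|\mathbf z|^2)/N$ added to the dissipation. By (3.2), Young's inequality and Gronwall's lemma, all terms on its left-hand side are bounded by $C_\delta$.

**Continuation.** Suppose that $t_*\le T$. The function $\varpi=1+\|\mathbf v\|+\|\mathbf y\|+\|\mathbf z\|$ belongs to $L^2(0,t_*)$. Norms on $\mathbb X_N$ and $\mathbb V_N$ are equivalent, and $\|\nabla U\|_{L^4}^2\le C\|U\|_{L^\infty}\|U\|_W$. Hence $\|\mathcal N\|_V\le C_N\varpi(1+\|\Delta U\|)$, and the linear $H^2$ estimate gives

$$\frac d{dt}\|\Delta U\|^2\le C_{N,\delta}\,\varpi^2(1+\|\Delta U\|^2).$$

Thus $U$ is bounded in $W$ near $t_*$. It follows that the velocities are bounded and that $\mathcal N$ is bounded in $L^6(\Omega)$. By the smoothing of the heat semigroup, $U$ is bounded in $W^{1,\infty}(\Omega)$ near $t_*$.

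Each $\rho\in\{\varphi,a,\ell\}$ then satisfies $\partial_t\rho+(\mathbf v+\mathbf u_\rho)\cdot\nabla\rho-\delta\Delta\rho\ge-C_{N,\delta}\,\rho$. By comparison, it stays bounded away from zero. The orbit is therefore relatively compact in $\mathcal O$, a contradiction.

**The limit $N\to\infty$.** Since $K_\delta\ge\delta$, the fields $\mathbf w,\mathbf q,\mathbf u_\varphi,\mathbf u_\ell$ are bounded in $L^2(Q)$ uniformly in $N$. For $\rho\in\{\varphi,\ell\}$, testing by $-1/\rho$ gives

$$\frac d{dt}\int_\Omega|\log\rho|+\delta\|\nabla\log\rho\|^2\le\int_\Omega\mathbf u_\rho\cdot\nabla\log\rho+C .$$

So $\log\varphi$ and $\log\ell$ are bounded in $L^2(0,T;V)$. The equations bound $\partial_tU$ in $L^2(0,T;V^*)$.

By the Aubin–Lions lemma [17], along a subsequence $U$ converges a.e. and $\varphi,n,c$ converge in $L^2(0,T;V)$. The limits $\varphi$ and $\ell$ are positive a.e., so the bounded coefficients $K_\delta$ converge a.e. The equations and $\mathcal P_\delta$ are linear in the weakly convergent quantities $\mathbf v,\mathbf w,\mathbf q,\nabla a,\Delta\varphi,\Delta n,\Delta c$, and $\mathbf y/N,\mathbf z/N\to0$ in $L^2(Q)$. We can therefore pass to the limit. Density extends the identities to all test fields, and (3.6) follows by lower semicontinuity. ∎

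We now estimate these solutions uniformly in $\delta$. Define the integrable functions

$$Z=1+\mathcal D_\delta+\mu_n^2+\mu_c^2+\delta\frac{|\nabla a|^2}a+|\nabla\varphi|^2+|\nabla n|^2+|\nabla c|^2,$$

$$I=\ell\,\frac{|\nabla a|^2}a,\qquad Y=I+\frac{|\nabla\varphi|^2}{\sqrt\varphi}.$$

The symbol $\mathcal R$ stands for any function with $|\mathcal R|\le C(Z+\sqrt{ZY})$. We also write

$$\hat{\mathbf d}=\mathcal K_\delta(e)\mathbf w=\xi(\mathbf d_1-\delta\mathbf w).$$

Assumption A2 gives $1/\mathcal K(r)\le Cr(1+r)$, so $\varphi^2/K_\delta\le C(\ell+\delta)$. Together with (3.4) and (2.5), this yields the pointwise bounds

$$\begin{gathered}\varphi|\mathbf w|\le C\sqrt{(\ell+\delta)Z},\qquad(\ell+\delta)|\nabla a|^2\le I+Z,\qquad|\mathbf d_2|+|\mathbf d_3|\le C\sqrt{aZ},\\ (\sqrt a+\sqrt\delta)|\mathbf w|+|\mathbf q|+|\mathbf u_\ell|+|\mathbf J_\varphi|+|\mathbf J_a|\le C\sqrt Z,\\ a\,(|\mathbf d_1|+|\hat{\mathbf d}|)\le C(\sqrt Z+\sqrt I).\end{gathered}\tag{3.7}$$

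For every $r>0$, the coefficient $K_\delta$ is bounded on $\{e\ge r\}$. Hence

$$|\mathbf d_1|+|\hat{\mathbf d}|\le C_r\sqrt Z\quad\text{on }\{e\ge r\}.\tag{3.8}$$

Finally, let $\Phi$ be of class $C^2$ near $\mathcal U$. The usual chain rule in $H^1(0,T;V^*)\cap L^2(0,T;V)$, proved by mollifying in time, gives

$$\begin{aligned}\Big[\int_\Omega\Phi(U)\Big]_0^t={}&\sum_{\rho\in\{\varphi,a,\ell\}}\int_{Q_t}\big((\mathbf J_\rho-\delta\nabla\rho)\cdot\nabla(\partial_\rho\Phi)+S_\rho\,\partial_\rho\Phi\big)\\&+\sum_{\rho\in\{n,c\}}\int_{Q_t}(S_\rho-\mu_\rho)\,\partial_\rho\Phi.\end{aligned}\tag{3.9}$$

The transport terms add up to $-\int_{Q_t}\mathbf v\cdot\nabla\Phi(U)=0$.

**First estimate.** Let $\mathcal E=1+\|\nabla\varphi\|^2+\|\nabla n\|^2+\|\nabla c\|^2$, so that $E_\delta\ge\frac12\mathcal E-C$. From (3.2), (3.3) and (3.6),

$$\mathcal E(t)+\int_{Q_t}\Big(Z+\frac{|\mathbf v|^2}k\Big)\le C+C\int_0^t\mathcal E+C\int_{Q_t}g(\varphi)|D^2\varphi|.\tag{3.10}$$

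**Second estimate.** We introduce the entropy. Fix a continuous $\psi:[0,\infty)\to[0,1]$ with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. For $\varphi,\ell>0$, define

$$h_1=\int_0^\infty\Big(\varphi-\frac\ell r\Big)_+\psi(r)\mathcal K_\delta(r)\,dr,\qquad h_2=\int_0^\infty\Big(\frac\ell r-\varphi\Big)_+(1-\psi(r))\mathcal K_\delta(r)\,dr .$$

Both functions are nonnegative, of class $C^2$ and homogeneous of degree one. Their Hessians are $\psi(e)$ and $1-\psi(e)$, respectively, times the nonnegative form

$$\frac{\mathcal K_\delta(e)}{\ell}\,(d\ell-e\,d\varphi)^2 .$$

Put $M(e)=\int_e^\infty\psi\mathcal K_\delta$. Then $\partial_\varphi h_1=M(e)$, $0\le-e\,\partial_\ell h_1\le M(e)$, and $h_1\ge\frac12\varphi M(2e)$. On $(0,2]$ the function $\mathcal K_\delta(r)$ is comparable to $(r+\delta)^{-\sigma}$, so $M(e)\le C(1+M(2e))$. Consequently,

$$\varphi|\partial_\varphi h_1|+\ell|\partial_\ell h_1|\le C(1+h_1),\qquad h_1\le C(1+\mathcal H).\tag{3.11}$$

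The function $h_2$ vanishes for $e\le1$. For $e>1$,

$$h_2\le C\ell,\qquad|\partial_\ell h_2|\le C,\qquad 1+|\partial_\varphi h_2|\le C+C\int_1^er^{-\tau}dr\le C\min\{e^{1/4},e^{1-\tau/2}\}.\tag{3.12}$$

We apply (3.9) to $\Phi=(h_1+ah_2)(\varphi+\varepsilon,\ell+\varepsilon)$ with $0<\varepsilon<1$, and let $\varepsilon\to0$. The ratio $e_\varepsilon=(\ell+\varepsilon)/(\varphi+\varepsilon)$ lies between $1$ and $e$. Thus the derivative bounds in (3.12) hold for the shifted function, uniformly in $\varepsilon$. There are three kinds of terms.

*Sources.* We have $\partial_\ell h_1\le0$, $S_\ell\ge-C\ell$ and $|S_\varphi|\le C\varphi$. By (3.11) and (3.12), the source terms are at most $C(1+h_1)$.

*Derivatives of the factor $a$.* These terms are

$$(\mathbf J_a-2\delta\nabla a)\cdot\nabla h_2+\nabla a\cdot(\partial_\varphi h_2\,\mathbf J_\varphi+\partial_\ell h_2\,\mathbf J_\ell),$$

and they vanish unless $e>1$. On that set $|\mathbf w|\le Ce^{\tau/2}\sqrt Z$, so $|\mathbf J_\varphi|\le C\varphi e^{\tau/2}\sqrt Z$. By (3.12) and $\mathbf J_a=-\mathbf J_\varphi-\mathbf J_\ell$,

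$$(1+|\partial_\varphi h_2|)|\mathbf J_\varphi|+|\mathbf J_\ell|+|\mathbf J_a|\le C\ell\sqrt Z,\qquad|\nabla h_2|\le C\big(|\nabla a|+\varphi^{-1/4}|\nabla\varphi|\big).$$

By (3.7), these terms are of type $\mathcal R$.

*Hessians of $h_1$ and $h_2$.* The part coming from the artificial diffusion is nonpositive. With $\omega(r)=\psi(r)+a(1-\psi(r))$, the remaining part is

$$\omega(e_\varepsilon)\,\mathcal K_\delta(e_\varepsilon)\,(\nabla\ell-e_\varepsilon\nabla\varphi)\cdot\Big(\frac{\ell\,\mathbf u_\ell}{\ell+\varepsilon}-\frac{\varphi\,\mathbf u_\varphi}{\varphi+\varepsilon}\Big).$$

For fixed $\delta$, the function $(1+r)\mathcal K_\delta(r)$ is bounded, and $\nabla\ell,\nabla\varphi,\mathbf u_\ell,\mathbf u_\varphi\in L^2(Q)$. By dominated convergence, this expression tends in $L^1(Q)$ to

$$\omega\hat{\mathbf d}\cdot\big((1+e)\nabla\varphi+\nabla a\big)=\hat{\mathbf d}\cdot(\gamma\nabla\varphi+\nabla a)+s\,\hat{\mathbf d}\cdot\nabla\varphi-(1-\omega)\hat{\mathbf d}\cdot\nabla a,$$

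where $\omega=\omega(e)$, $\gamma=\gamma(\varphi)$ and $s=(1+e)\omega-\gamma$.

The last term is supported in $\{e>1\}$, where $1-\omega\le1-a\le2\ell$. By (3.8) it is of type $\mathcal R$. The middle term is also of type $\mathcal R$, because $|s\hat{\mathbf d}|\le C(\sqrt Z+\sqrt I)$ in each of the following cases:

- If $\varphi\ge\frac34$, then $\omega=1$ and $\gamma=1/\varphi$. Hence $s=-a/\varphi$, and (3.7) applies.
- If $\varphi<\frac34$ and $e<\frac18$, then $a>\frac18$. Hence $|s|\le Ca$, and (3.7) applies again.
- If $e\ge\frac18$, then $|s|\le C(1+ae)$. We use (3.8) and, since $\tau\ge1$, the bound $ae|\hat{\mathbf d}|\le Ca|\mathbf w|\le C\sqrt Z$.

In the first term we may replace $\hat{\mathbf d}$ by $\xi\mathbf d_1$, since $\delta|\mathbf w|(|\nabla\varphi|+|\nabla a|)\le CZ$. For fixed $\delta$, the functions $h_1$ and $h_2$ are bounded, so their integrals converge as $\varepsilon\to0$. Using (3.3), we arrive at

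$$\int_\Omega h_1(t)\le C+C\int_{Q_t}h_1+\int_{Q_t}\xi\,\mathbf d_1\cdot(\gamma\nabla\varphi+\nabla a)+\int_{Q_t}\mathcal R.\tag{3.13}$$

**Third estimate.** We treat the term containing $\nabla a$. On $\{a>0\}$, equation (2.5) reads

$$\mathbf d_1=-\mathbf d_2-\frac\ell a\big(\mathbf d_2+\mathbf d_3+\nabla a-\chi_aa\nabla c\big).$$

Since $\nabla a=0$ a.e. on $\{a=0\}$, (3.7) gives

$$\xi\,\mathbf d_1\cdot\nabla a=-\xi I-\xi\,\mathbf d_2\cdot\nabla a+\mathcal R.\tag{3.14}$$

Where $\ell$ is small, $I$ does not control $\mathbf d_2\cdot\nabla a$. To handle this term, write

$$\xi(n)k_2(a,c)=\kappa(n,c)+(1-a)\beta(a,n,c),\qquad\kappa=\xi(n)k_2(1,c)>0,$$

with $\beta$ of class $C^2$. By (3.4), $\sqrt a\,\mathbf q=-\mathbf u_\ell-\varphi\mathbf w$ and $(1-a)\sqrt a\,\mathbf q=\mathbf J_a+a\varphi\mathbf w$. Therefore

$$\xi\mathbf d_2=-\kappa\mathbf u_\ell+\beta\mathbf J_a+(a\beta-\kappa)\varphi\mathbf w .$$

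The first two bounds in (3.7) show that $\varphi\mathbf w\cdot\nabla a$ is of type $\mathcal R$. Since $\nabla a=-\nabla\ell-\nabla\varphi$, we get

$$\xi\,\mathbf d_2\cdot\nabla a=\kappa\,\mathbf u_\ell\cdot\nabla\ell+\beta\,\mathbf J_a\cdot\nabla a+\mathcal R.\tag{3.15}$$

Now apply (3.9) to

$$\Phi=\kappa(n,c)(\ell+\varepsilon)\big(\log(\ell+\varepsilon)-1\big)+\int_0^a(a-r)\beta(r,n,c)\,dr .$$

This function and its derivatives with respect to $a,n,c$ are bounded uniformly in $\varepsilon$. The terms in (3.9) are estimated as follows:

- The flux terms equal $\kappa\frac{\ell}{\ell+\varepsilon}\mathbf u_\ell\cdot\nabla\ell+\beta\mathbf J_a\cdot\nabla a$, up to an error bounded by $CZ$, because $\ell|\log(\ell+\varepsilon)|\le C$.
- We have $S_\ell\log(\ell+\varepsilon)\le C$, because $-C\ell\le S_\ell\le C$.
- By Young's inequality, $-\delta\nabla\ell\cdot\nabla(\kappa\log(\ell+\varepsilon))\le C\delta(\ell+\varepsilon)\log^2(\ell+\varepsilon)|\nabla\kappa|^2\le CZ$.
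- All remaining terms are bounded by $CZ$.

Letting $\varepsilon\to0$, we obtain

$$-\int_{Q_t}\big(\kappa\,\mathbf u_\ell\cdot\nabla\ell+\beta\,\mathbf J_a\cdot\nabla a\big)\le C+C\int_{Q_t}Z .$$

Together with (3.14) and (3.15), this gives

$$\int_{Q_t}\xi\,\mathbf d_1\cdot\nabla a\le C-\int_{Q_t}\xi I+\int_{Q_t}\mathcal R.\tag{3.16}$$

**Fourth estimate.** For a.e. $t$, the field $\xi(n)\gamma(\varphi)\nabla\varphi$ belongs to $\mathbf V_{\rm tan}$. We insert it in (3.5). Using $\gamma g_0=g$ and $F_\delta''\ge-C$, we find

$$\int_\Omega\xi\gamma\,\mathbf d_1\cdot\nabla\varphi\le-\int_\Omega\Delta\varphi\,\operatorname{div}(\xi g\nabla\varphi)+\int_\Omega\xi\gamma\varphi\,\nabla a\cdot\nabla\varphi+C\int_\Omega Z .$$

Since $\nabla a=-\nabla\varphi-\nabla\ell$ and $\gamma\varphi\ell\le g$,

$$\int_\Omega\xi\gamma\varphi\,\nabla a\cdot\nabla\varphi\le\int_\Omega\ell\,\operatorname{div}(\xi\gamma\varphi\nabla\varphi)\le C\int_\Omega(g|\Delta\varphi|+Z).$$

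We apply Lemma 2.1 with $\varrho=\xi(n)$, noting that $\int_\Omega|\nabla n|^4\le CR^2\|n\|_W^2\le C\int_\Omega Z$. This yields

$$\int_\Omega\xi\gamma\,\mathbf d_1\cdot\nabla\varphi\le-\frac{c_0}2\int_\Omega\big(g|D^2\varphi|^2+|\nabla\varphi|^4\big)+C\int_\Omega Z.\tag{3.17}$$

Moreover, $0\le\sqrt r-r\le C\sqrt{g(r)}$, so

$$\frac12\int_\Omega\frac{|\nabla\varphi|^2}{\sqrt\varphi}=\int_\Omega|\nabla\varphi|^2-\int_\Omega(\sqrt\varphi-\varphi)\Delta\varphi\le C\int_\Omega\big(g|D^2\varphi|^2+Z\big).\tag{3.18}$$

**Fifth estimate.** Insert (3.16) and (3.17) in (3.13). By (3.18), the negative terms control $\int_{Q_t}Y$ up to $C\int_{Q_t}Z$. Young's inequality then absorbs $\sqrt{ZY}$, and we obtain

$$\int_\Omega h_1(t)+\int_{Q_t}\big(g|D^2\varphi|^2+|\nabla\varphi|^4+Y\big)\le C+C\int_{Q_t}(h_1+Z).$$

Adding a large multiple of (3.10) absorbs $\int_{Q_t}Z$. The last term of (3.10) is only linear in $D^2\varphi$, so it is absorbed by Young's inequality. Gronwall's lemma gives

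$$\operatorname*{ess\,sup}_{(0,T)}\Big(\mathcal E+\int_\Omega h_1\Big)+\int_Q\Big(Z+Y+\frac{|\mathbf v|^2}k+g(\varphi)|D^2\varphi|^2+|\nabla\varphi|^4\Big)\le C.\tag{3.19}$$

Together with (3.7) and the equations, this implies

$$\|\partial_tU\|_{L^2(0,T;V^*)}+\|(\Theta(\varphi),n,c)\|_{L^2(0,T;W)}+\|\ell^2\|_{L^2(0,T;V)}\le C.\tag{3.20}$$

Finally, let $r<1$. If $\varphi\le r$, then $a\ge\frac{1-r}2$ or $e\ge\ell\ge\frac{1-r}2$. Hence (3.7) and (3.8) give

$$\|\mathbf d_1\|_{L^2(\{\varphi\le r\})}\le C_r,\qquad\|(\varphi+\sqrt a)\mathbf w\|_{L^2(Q)}+\|\mathbf q\|_{L^2(Q)}\le C.\tag{3.21}$$

### 3.2. Passing to the Limit

We now mark the approximate solutions with the index $\delta$, and let $\delta\to0$ along subsequences.

**Volume fractions.** By (3.19), (3.20) and [17],

$$U_\delta\to U\ \text{ in }C([0,T];V^*),\qquad\varphi_\delta\to\varphi\ \text{ in }C([0,T];H),\qquad(n_\delta,c_\delta)\to(n,c)\ \text{ in }L^2(0,T;V).$$

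For the liquid, we use $|x-y|^3\le(x^2-y^2)(x-y)$ for $x,y\ge0$. This gives

$$\int_Q|\ell_\delta-\ell|^3\le\|\ell_\delta^2\|_{L^2(0,T;V)}\|\ell_\delta-\ell\|_{L^2(0,T;V^*)}-\int_Q\ell^2(\ell_\delta-\ell)\to0 .$$

Thus $U_\delta\to U$ a.e., $U\in\mathcal U$ and $U(0)=U^0$. By A2 and Fatou's lemma, $\mathcal H(\varphi,\ell)\le C\liminf h_1(\varphi_\delta,\ell_\delta)$ a.e. Hence (3.19) proves (i).

**The gradient of $\varphi$.** Interpolation in (3.20) gives $\Theta(\varphi_\delta)\to\Theta(\varphi)$ in $L^2(0,T;V)$. Therefore $\nabla\varphi_\delta\to\nabla\varphi$ a.e. in $\{0<\varphi<1\}$. The set $\{\varphi=1\}$ is null. On $\{\varphi=0\}$ we have $\nabla\varphi=0$ a.e., and the bound on $Y$ gives

$$\int_{\{\varphi=0\}}|\nabla\varphi_\delta|\le C\Big(\int_{\{\varphi=0\}}\sqrt{\varphi_\delta}\Big)^{1/2}\to0 .$$

In view of the $L^4$ bound,

$$\nabla\varphi_\delta\to\nabla\varphi\quad\text{in }L^p(Q)\text{ for every }p<4.\tag{3.22}$$

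Let $\mathbf v,\mathbf q,\mathbf J_\varphi,\mathbf J_a$ be the weak $L^2(Q)$ limits of the corresponding fields. Since $\delta\nabla\varphi_\delta$ and $\delta\nabla a_\delta$ tend to zero in $L^2(Q)$, we obtain (iii).

**Velocities and drag forces.** By Egorov's theorem, $Q$ is, up to a null set, an increasing union of sets $Q^j$ on which $U_\delta\to U$ uniformly and $\varphi\le1-1/j$. By (3.21) and a diagonal argument, there are measurable fields $\mathbf d_1$ on $Q$ and $\mathbf w$ on $\{\ell<1\}$ such that, for every $j$,

$$\mathbf d_{1,\delta}\rightharpoonup\mathbf d_1\ \text{ in }L^2(Q^j),\qquad\mathbf w_\delta\rightharpoonup\mathbf w\ \text{ in }L^2\big(Q^j\cap\{\ell\le1-1/j\}\big).$$

A second use of Egorov's theorem gives the following rule. If $f_\delta\to f$ a.e. on a set $A$, and $f_\delta\mathbf d_{1,\delta}$ is bounded in $L^2(A)$, then $f_\delta\mathbf d_{1,\delta}\rightharpoonup f\mathbf d_1$ in $L^2(A)$. The same holds for $\mathbf w_\delta$ when $A\subset\{\ell<1\}$.

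Extend $\mathbf w$ by zero, and define $\mathbf u_\ell$ and $\mathbf u_\varphi$ by (3.4). Set $\mathbf u_a=\mathbf u_\ell+\mathbf q/\sqrt a$ where $a>0$, and $\mathbf u_a=\mathbf u_\ell$ elsewhere. Then (1.2) holds. We identify the remaining limits in turn.

- Each of $\mathbf J_{a,\delta}$, $\mathbf d_{2,\delta}$, $\mathbf d_{3,\delta}$ is $\sqrt{a_\delta}$ times a field bounded in $L^2(Q)$. Their weak limits therefore vanish on $\{a=0\}$, and the rule identifies them on $\{a>0\}$. The limits are $a\mathbf u_a$ and the fields $\mathbf d_2,\mathbf d_3$ of (1.7).
- The rule gives $\mathbf J_\varphi=\varphi\mathbf u_\varphi$ on $\{\ell<1\}$. If $\tau<2$, the bounded functions $\varphi_\delta^2/K_\delta$ tend to zero a.e. on $\{\ell=1\}$, because they are eventually at most $C\varphi_\delta^{2-\tau}$. Hence $\mathbf J_\varphi=0$ on that set.
- On $\{\varphi>0\}$ we have $\ell>0$, so $K_\delta\to K$ a.e. and $\mathbf d_1=K\mathbf w$. On $\{\varphi=0,\ \ell>0\}$ we have $K_\delta\to0$ a.e. and $|\mathbf d_{1,\delta}|^2\le K_\delta\mathcal D_\delta$, so $\mathbf d_1=0=K\mathbf w$. These two sets cover $\{a<1\}$.

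By (3.7) and the rule, $a_\delta\mathbf d_{1,\delta}\rightharpoonup a\mathbf d_1$ in $L^2(Q)$. This proves (2.5).

For (2.6), we test (3.5) with $\eta(\varphi_\delta)\boldsymbol\zeta$, use (2.1), and integrate the term containing $\nabla a_\delta$ by parts. By (3.21), $\eta(\varphi_\delta)\mathbf d_{1,\delta}\rightharpoonup\eta(\varphi)\mathbf d_1$ in $L^2(Q)$. The form $\mathcal B_{\eta g_0}$ is at most cubic in $\nabla\varphi_\delta$, so it converges by (3.22). The functions $(\eta g_0F_\delta'')(\varphi_\delta)$ are bounded by (3.1) and converge a.e. on $\{\varphi>0\}$, while $\nabla\varphi_\delta\to0$ in $L^2(\{\varphi=0\})$. The other terms converge directly. This proves (iv).

**The energy inequality.** The rule gives $\sqrt{K_\delta}\,\mathbf w_\delta\rightharpoonup\sqrt K\,\mathbf w$ on $\{\varphi>0\}$, and $\sqrt{a_\delta}\,\mathbf w_\delta\rightharpoonup\sqrt a\,\mathbf w$ on $\{a>0\}$. Hence $\int_{Q_t}\mathcal D\le\liminf\int_{Q_t}\mathcal D_\delta$. Together with (3.19)–(3.21), this proves (ii).

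In $\mathcal P_\delta$, the term $P\varphi_\delta\ell_\delta\Delta\varphi_\delta$ converges weakly, by (3.20), (3.22) and the bounded a.e. convergence of $\ell_\delta/(1-\varphi_\delta)$. The term $S_\varphi F_\delta'(\varphi_\delta)$ is bounded above and converges a.e., so Fatou's lemma applies to it. The other terms converge weakly in $L^1(Q)$. Thus $\limsup\int_{Q_t}\mathcal P_\delta\le\int_{Q_t}\mathcal P$. Now (v) follows from (3.3), (3.6) and lower semicontinuity. Theorem 2.2 is proved. ∎

## 4. Loss of Saturation in the Decoupled Model

When there is little liquid, the mobility $b$ almost freezes the tumor, while the vessels keep diffusing. These two facts are incompatible with $\ell\ge0$.

*Proof of Theorem 2.5.* Let $\Psi$ be a Neumann eigenfunction with $-\Delta\Psi=\alpha\Psi$, $\alpha>0$ and $\|\Psi\|_{L^\infty}=\frac18$. For $0<\varepsilon\le\frac18$, take

$$a^0=\tfrac14+\Psi,\qquad\ell^0=\varepsilon,\qquad\varphi^0=\tfrac34-\Psi-\varepsilon,\qquad n^0=c^0=\tfrac R2 .$$

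Suppose that a saturated energy solution exists. The constants below do not depend on $\varepsilon$.

Since $\varphi^0\in[\frac12,\frac78]$, the initial energy is bounded, and the energy inequality gives $\|\mathbf j\|_{L^2(Q)}\le C$. The masses of $\varphi$ and $a$ are conserved, so $\int_\Omega\ell(t)=\varepsilon|\Omega|$. Since $0\le\ell\le1$ and $\lambda\le1$, we have $b\le C\ell^\lambda$, and Jensen's inequality gives $\int_Qb\le C\varepsilon^\lambda$. Testing the equation for $\varphi$ by $\Psi$, we find

$$\Big|\int_\Omega(\varphi(t)-\varphi^0)\Psi\Big|\le C\varepsilon^{\lambda/2}.$$

Set $A(t)=\int_\Omega a(t)\Psi$. From $a=1-\varphi-\ell$ we deduce that $|A(t)-A(0)|\le C\varepsilon^{\lambda/2}$.

On the other hand, $c$ solves a heat equation with a bounded source and a constant initial datum, so $\|\nabla c(t)\|^2\le Ct$. The equation for $a$ gives

$$A(t)-A(0)=-\alpha\int_0^tA+\chi_a\int_{Q_t}a\,\nabla c\cdot\nabla\Psi .$$

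Since $A(0)=\|\Psi\|^2$, it follows that

$$\alpha\|\Psi\|^2\,t\le C\varepsilon^{\lambda/2}+Ct^{3/2}\qquad\text{for all }t\in(0,T).$$

This is false if first $t$ and then $\varepsilon$ are chosen small enough. ∎
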